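\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\RR{{\mathrm R}}
\def\WW{{\mathrm W}}
\def\Rc{{\mathrm {Rc}}}
\def\SS{{\mathrm S}}
\def\id{\mathrm{Id}}
\def\cE{\mathcal{E}}

\begin{document}

\title[Einstein four-manifolds with curvature bounded above]
{Einstein four-manifolds with a nearly optimal upper bound on the sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a complete four-manifold with $\Rc=g$ and sectional curvature at most $97/100$ is homothetic to $\mathbb{S}^4$, $\mathbb{RP}^4$ or $\mathbb{CP}^2$. No lower bound on the sectional curvature is assumed, and $\mathbb{S}^2\times\mathbb{S}^2$ shows that the constant cannot be raised to $1$. The same conclusion holds if the two largest sectional curvatures in Berger's normal form differ by at most $17/20$. Both statements improve theorems of X. Cao and H. Tran, and they go beyond the range in which the hypotheses were known to force non-negative curvature.
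\end{abstract}
\maketitle

\section{Introduction}
An Einstein metric is a Riemannian metric $g$ whose Ricci tensor satisfies
\[\Rc=\lambda g\]
for a constant $\lambda$. We study complete four-manifolds with $\lambda>0$, which are compact by Myers' theorem, and in this introduction we take $\lambda=1$. The simply connected symmetric examples are the round sphere $(\mathbb{S}^4,g_0)$, the Fubini--Study plane $(\mathbb{CP}^2,g_{FS})$ and the product $\mathbb{S}^2\times\mathbb{S}^2$. Their sectional curvatures $K$ have maxima $\frac13$, $\frac23$ and $1$. It is a long-standing problem to decide which bounds on $K$ characterize these spaces.

Lower bounds are by now well understood. M. Berger \cite{berger61} treated the $1/4$-pinched case. D. Yang \cite{yang00} and E. Costa \cite{costa04} allowed explicit positive lower bounds, and M. Gursky and C. LeBrun \cite{gl99} characterized $\mathbb{CP}^2$ by $K\geq0$ and a non-zero definite intersection form. For $K>0$, L. Cheng \cite{cheng26} and M. Gursky and A. Malchiodi \cite{gm26} obtained the classification under restrictions on the Euler characteristic and the signature. Finally, two recent preprints of OpenAI \cite{oai1,oai2} prove the folklore conjecture: if $K\geq 0$, then the universal cover is one of the three spaces above.

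Less is known about upper bounds. The condition $K\geq0$ implies $K\leq 1$, but an algebraic Einstein curvature tensor with $K<1$ can have negatively curved planes. Costa \cite{costa04} showed that only $\mathbb{S}^4$, $\mathbb{RP}^4$ and $\mathbb{CP}^2$ have $K\leq\frac23$. X. Cao and H. Tran \cite{ct18} reached the same conclusion from either of the conditions
\[K\leq \frac{14-\sqrt{19}}{12}\approx .8034,\qquad a_3-a_2\leq\frac{7-\sqrt{19}}{4}\approx .6603.\]
Here $a_1\leq a_2\leq a_3$ are the sectional curvatures of the coordinate planes in Berger's normal form, so $a_1$ and $a_3$ are the pointwise minimum and maximum of $K$. The first bound was later improved by Cao and Tran \cite{ct22} and by Q. Cui and L. Sun \cite{cs21}. The condition in \cite{cs21} involves the first eigenvalue of the Laplacian, and it is met when $K\leq\frac56$. Moreover, by the maximum principle, each of
\begin{equation}\label{previous}
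K\leq\frac{\sqrt3}{2}\approx .8660,\qquad a_3-a_2\leq\sqrt3-1\approx .7321
\end{equation}
implies $K\geq0$; see \cite[Section 3]{ct18} and also \cite{zhang16}. Thus \cite{oai1,oai2} extend the classification to (\ref{previous}). These are the best constants that we can extract from the literature. Our main result improves both.

\begin{theorem}\label{main}
Let $(M,g)$ be a complete connected four-manifold with $\Rc=g$. Suppose that one of the following conditions holds on all of $M$:
\begin{itemize}
\item[a.] $K\leq \dfrac{97}{100}$;
\smallskip
\item[b.] $a_3-a_2\leq\dfrac{17}{20}$, or equivalently $2a_2+a_1\geq\dfrac{3}{20}$.
\end{itemize}
Then, up to rescaling, $(M,g)$ is isometric to $(\mathbb{S}^4,g_0)$, $(\mathbb{RP}^4,g_0)$ or $(\mathbb{CP}^2,g_{FS})$.
\end{theorem}

\begin{remark}
On $\mathbb{S}^2\times\mathbb{S}^2$ we have $a_3=a_3-a_2=1$, so neither upper bound can be raised to $1$. In particular, the threshold for condition (a) lies in $[.97,1]$. We expect that $K\leq1$ forces local symmetry, but we do not prove this.
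\end{remark}

\begin{remark}
The second condition in \cite[Theorem 1.1]{ct18} is phrased as $2K(e_1,e_2)+K(e_1,e_3)\geq\eta$ for every orthonormal basis with $K(e_1,e_2)\geq K(e_1,e_3)$, where $\eta=\frac{\sqrt{19}-3}{4}\approx.3397$. In that form we can take $\eta=\frac{9}{200}=.045$. Indeed, given $e_1$ and $e_4$, rotate $e_2,e_3$ until $K(e_1,e_2)=K(e_1,e_3)$. Then $K(e_1,e_4)\leq 1-\frac23\eta$, and condition (a) holds.
\end{remark}

We now outline the proof. Let $p$ and $q$ be the largest eigenvalues of the two halves $\WW^\pm$ of the Weyl tensor. An upper bound on $K$ has the form $p+q\leq L$. Following Yang \cite{yang00} (see also \cite{ct18}), we compare the Weitzenb\"ock formulas for $\WW^\pm$ with a Poincar\'e inequality for a difference, which for us is $p-q$. In \cite{oai1,oai2} the Poincar\'e inequality is strengthened, for $K\geq 0$, by integrating the Weyl tensor against a Hessian. We borrow that idea (Lemma \ref{weylhess}), noting that it needs only an upper bound on $K$.

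The new step is to add the scalar Bochner formula with the weight $L-p-q$. For one particular multiple, the terms quadratic in $p$ and $q$ cancel. What remains (Proposition \ref{poincare}) is a Poincar\'e inequality which is sharp on $\mathbb{CP}^2$ and $\mathbb{S}^2\times\mathbb{S}^2$, and which becomes stronger where $p$ and $q$ vary quickly. Together with a gap estimate of Gursky--LeBrun type, it shows that $p$ or $q$ vanishes identically, and Hitchin's theorem applies. We do not use the classification in \cite{oai1,oai2}, and all the numerical steps can be checked by hand.

Section \ref{prelim} recalls the curvature decomposition and gives the basic inequalities for $p$ and $q$. Section \ref{estimates} contains two algebraic lemmas and the integral estimates. Theorem \ref{main} is proved in Section \ref{classify}.

\section{Preliminaries}\label{prelim}
In this section and the next, $(M,g)$ is a closed connected oriented Einstein four-manifold, rescaled so that
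\[\Rc=\tfrac32 g.\]
The scalar curvature is then $\SS=6$. The symbol $\int$ denotes the integral over $M$ \emph{divided by the volume of $M$}, and $\Delta=\operatorname{tr}\nabla^2$. We identify vectors with $1$-forms.

\subsection{\textbf{Curvature decomposition for four-manifolds}}
The facts in this subsection are classical; see \cite{berger61,besse,derd83}. The curvature operator of an Einstein metric preserves the eigenbundles $\wedge^\pm$ of the Hodge star. It acts on them by $\frac12\id+\WW^\pm$, where $\WW^\pm$ is symmetric and trace-free. Let $\lambda_1^\pm\leq\lambda_2^\pm\leq\lambda_3^\pm$ be the eigenvalues of $\WW^\pm$, and let $|\WW^\pm|^2=\sum_i(\lambda_i^\pm)^2$. Then
\begin{equation}\label{norm}
2|\WW^\pm|^2=3(\lambda_3^\pm)^2+(\lambda_2^\pm-\lambda_1^\pm)^2=3(\lambda_1^\pm)^2+(\lambda_3^\pm-\lambda_2^\pm)^2 .
\end{equation}
The sectional curvatures in Berger's normal form are
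\begin{equation}\label{berger}
a_i=\tfrac12(1+\lambda_i^++\lambda_i^-),\qquad i=1,2,3.
\end{equation}
Our sign convention is $\RR_{ijij}=K(e_i,e_j)$. In dimension four the full Weyl tensor satisfies
\begin{equation}\label{contraction}
\sum_{i,k,j}\WW_{ikjl}\WW_{ikjm}=(|\WW^+|^2+|\WW^-|^2)\,\delta_{lm}.
\end{equation}

Since $g$ is Einstein, $\WW^\pm$ is divergence-free and obeys the Weitzenb\"ock formula (see \cite{derd83}, and \cite{lebrun21} for this form)
\begin{equation}\label{weitz}
\Delta\WW^\pm=3\WW^\pm-6(\WW^\pm)^2+2|\WW^\pm|^2\id .
\end{equation}
Let $\omega_1,\omega_2,\omega_3$ be an orthonormal basis of $\wedge^+$ at a point. Each $I_j=\sqrt2\,\omega_j$ is an orthogonal transformation of the tangent space. In terms of the $1$-forms $z_{jk}=\langle(\nabla\WW^+)\omega_j,\omega_k\rangle$, the vanishing of the divergence reads
\begin{equation}\label{bianchi}
I_1z_{1k}+I_2z_{2k}+I_3z_{3k}=0,\qquad k=1,2,3.
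\end{equation}

\subsection{\textbf{The largest eigenvalues of $\WW^\pm$}}
Set
\[p=\lambda_3^+\geq 0,\qquad q=\lambda_3^-\geq 0 .\]
For example, $(p,q)$ equals $(0,0)$ on $\mathbb{S}^4$, $(1,0)$ on $\mathbb{CP}^2$ and $(1,1)$ on $\mathbb{S}^2\times\mathbb{S}^2$. The functions $p$ and $q$ are Lipschitz, and their gradients vanish almost everywhere on their respective zero sets. There we set $|\nabla p|^2/p$ and $|\nabla q|^2/q$ equal to zero.

The next two lemmas are eigenvalue versions of the refined Kato inequality \cite{gl99,yang00} and of the gap theorem \cite{gursky00,gl99}. We claim no novelty for them, but we include proofs because $p$ and $q$ need not be smooth.

\begin{lemma}\label{subsolution}
The function $|\nabla p|^2/p$ is integrable, and for every Lipschitz function $\zeta\geq0$,
\[-\int\langle\nabla\zeta,\nabla p\rangle\geq\int\zeta\Big(3p-3p^2+\frac{2|\nabla p|^2}{3p}\Big).\]
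The same holds for $q$.
\end{lemma}
\begin{proof}
In a local orthonormal trivialization of $\wedge^+$, the function $p$ is the maximum of $\langle\WW^+\omega,\omega\rangle$ over constant unit vectors $\omega$. These functions are locally uniformly bounded in $C^2$, so $p$ is semiconvex. Hence $p$ is twice differentiable almost everywhere. Its distributional Laplacian is a finite measure whose singular part is non-negative and whose absolutely continuous part is the pointwise Laplacian \cite[Sections 6.3, 6.4]{eg}. It therefore suffices to prove
\[\Delta p\geq 3p-3p^2+\frac{2|\nabla p|^2}{3p}\]
at a point $x$ where $p$ is twice differentiable. If $p(x)=0$, then $x$ is a minimum and this is clear.

Suppose that $p(x)>0$, and let $\omega_j$ be orthonormal eigenvectors for $\lambda_j^+$ at $x$. Define covectors $\alpha_1,\alpha_2$ by $I_j\alpha_j=-I_3z_{33}/(3p)$. Extend $\omega_3$ to a local unit section $\omega$ of $\wedge^+$ with $\nabla\omega=\alpha_1\otimes\omega_1+\alpha_2\otimes\omega_2$ at $x$. The smooth function
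\[\tilde p=\langle\WW^+\omega,\omega\rangle=p(x)+\langle(\WW^+-p(x)\id)\omega,\omega\rangle\]
touches $p$ from below at $x$. So at $x$ we have $\nabla p=\nabla\tilde p=z_{33}$ and
\[\Delta p\geq\Delta\tilde p=\langle(\Delta\WW^+)\omega_3,\omega_3\rangle+4\sum_{j=1}^2\langle z_{j3},\alpha_j\rangle-2\sum_{j=1}^2(p-\lambda_j^+)|\alpha_j|^2 .\]
The first sum equals $|z_{33}|^2/(3p)$ by (\ref{bianchi}). So does the second, because $2p-\lambda_1^+-\lambda_2^+=3p$. Finally, $\langle(\Delta\WW^+)\omega_3,\omega_3\rangle\geq3p-3p^2$ by (\ref{weitz}) and (\ref{norm}). For $q$, reverse the orientation.
\end{proof}

\begin{lemma}\label{gap}
If $q\not\equiv0$, then $\int q^2\geq1$.
\end{lemma}
\begin{proof}
We use the sharp Sobolev inequality \cite{ilias83}: on a closed four-manifold with $\Rc\geq\frac32g$, every $f\in W^{1,2}$ satisfies
\[\Big(\int f^4\Big)^{1/2}\leq\int(|\nabla f|^2+f^2).\]
Take $f=(q+\epsilon)^{1/3}$ with $\epsilon>0$. Lemma \ref{subsolution} with $\zeta=1/f$ gives
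\[3\int|\nabla f|^2\geq\int\Big(\frac{3q-3q^2}{f}+6|\nabla f|^2\Big),\]
that is, $\int|\nabla f|^2\leq\int(q^2-q)/f$. Insert this into the Sobolev inequality and let $\epsilon\to0$. We obtain
\[\Big(\int q^{4/3}\Big)^{1/2}\leq\int q^{5/3}\leq\Big(\int q^{4/3}\Big)^{1/2}\Big(\int q^2\Big)^{1/2},\]
and the lemma follows.
\end{proof}

\section{Estimates}\label{estimates}
Throughout this section $L>0$ is a constant such that $p+q\leq L$ on $M$. By (\ref{berger}), this means $K\leq\frac12(1+L)$. We write
\begin{gather*}
w=p+q,\qquad u=p-q,\qquad n=L-w\geq0,\\
\sigma=\frac23\Big(\frac{|\nabla p|^2}{p}+\frac{|\nabla q|^2}{q}\Big),\qquad
\cE=|\nabla u|^2+\frac13n\sigma+\frac23|\nabla w|^2 .
\end{gather*}
Adding the two inequalities of Lemma \ref{subsolution} gives, for Lipschitz $\zeta\geq0$,
\begin{equation}\label{weq}
-\int\langle\nabla\zeta,\nabla w\rangle\geq\int\zeta\big(3w-3(p^2+q^2)+\sigma\big).
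\end{equation}

\subsection{Algebraic Estimates}
For a constant $\theta\in(0,1)$, to be chosen in Section \ref{classify}, put
\[h=1-2\theta+\frac52\theta^2,\qquad t=\theta+\frac{(2+\theta)n}{9L}.\]
The first lemma bounds the integrand that will appear in our Poincar\'e inequality.

\begin{lemma}\label{pointwise}
At almost every point, every tangent vector $V$ satisfies
\[2\Big(1+\frac{n}{3L}\Big)\langle\nabla u,V\rangle-\Big(3+\frac{\sigma}{3L}\Big)|V|^2\leq\frac h3\,\cE+\frac92\,(Lt^2w-\theta^2u^2).\]
\end{lemma}
\begin{proof}
Almost everywhere on $\{w=0\}$ all the gradients vanish, and the claim is trivial. So assume $w>0$. By the Cauchy--Schwarz inequality, for all real $\alpha,\beta$,
\begin{equation}\label{cs}
|\alpha\nabla p+\beta\nabla q|^2\leq\tfrac32(\alpha^2p+\beta^2q)\,\sigma .
\end{equation}
Let $c=\theta u/w$, so that $|c|\leq\theta$. Then $(1+\frac n{3L})\nabla u=Z_1+Z_2$, where
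\[Z_1=(1-\theta)\Big(1+\frac n{9L}\Big)\nabla u+c\nabla w,\qquad Z_2=(t-c)\nabla p-(t+c)\nabla q .\]

By (\ref{cs}) we have $|\nabla u|^2\leq\frac32w\sigma$. Also $\frac{2n}{9w}-\frac{2n}{9L}=\frac{2n^2}{9Lw}\geq\frac{n^2}{81L^2}$. Hence
\[\Big(1+\frac n{9L}\Big)^2|\nabla u|^2\leq\Big(1+\frac{2n}{9w}\Big)|\nabla u|^2\leq|\nabla u|^2+\frac13n\sigma .\]
Since $(1-\theta)^2+\frac32\theta^2=h$, it follows that
\[|Z_1|\leq(1-\theta)\big(|\nabla u|^2+\tfrac13n\sigma\big)^{1/2}+\theta|\nabla w|\leq\sqrt{h\cE}.\]
Therefore
\begin{equation}\label{Z1}
2\langle Z_1,V\rangle\leq3|V|^2+\frac h3\,\cE .
\end{equation}

Next, since $t\geq\theta$ and $w\leq L$,
\[(t-c)^2p+(t+c)^2q=t^2w-(2t\theta-\theta^2)\frac{u^2}{w}\leq t^2w-\frac{\theta^2u^2}{L}.\]
By (\ref{cs}), this gives $|Z_2|^2\leq\frac{\sigma}{3L}\cdot\frac92(Lt^2w-\theta^2u^2)$. Thus
\begin{equation}\label{Z2}
2\langle Z_2,V\rangle\leq\frac{\sigma}{3L}|V|^2+\frac92(Lt^2w-\theta^2u^2).
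\end{equation}
The lemma is the sum of (\ref{Z1}) and (\ref{Z2}).
\end{proof}

The second lemma handles the points where $w<L$. Define the constant $b$ and the polynomial $F$ by
\begin{equation}\label{bF}
\begin{split}
b&=1-\frac3{10}(3L-2)h+\frac92\theta^2,\\
F(n)&=\frac h{30}(2-w)(9w+5n)-\frac92Lt^2,\qquad w=L-n.
\end{split}
\end{equation}
Expanding, we find $F(n)=F_0+F_1n-F_2n^2$, where
\begin{gather*}
F_0=\frac3{10}L(2-L)h-\frac92L\theta^2,\\
F_1=\frac{13L-8}{30}\,h-\theta(2+\theta),\qquad
F_2=\frac2{15}h+\frac{(2+\theta)^2}{18L}.
\end{gather*}
All decimals below are exact.

\begin{lemma}\label{interior}
Let $L=1.91$ and $\frac1{15}\leq\theta\leq\frac3{10}$. Then $b>0$, and for $0\leq n\leq L$,
\[wF(n)\geq LF_0-bn^2 .\]
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{bvalue}
b=-0.119+2.238\,\theta+1.7025\,\theta^2,
\end{equation}
which is positive for $\theta\geq\frac1{15}$. Using $w+n=L$, we write
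\[wF(n)-LF_0+bn^2=n\,(Aw+Bn-F_2wn),\]
where
\begin{align*}
A&=F_1-F_0/L=0.534-3.068\,\theta+4.835\,\theta^2,\\
B&=b-F_0/L=-0.146+2.292\,\theta+6.135\,\theta^2 .
\end{align*}
The minimum of $A$ over all real $\theta$ is $0.534-3.068^2/19.34>0.03$. Both $B$ and $A+B=0.388-0.776\,\theta+10.97\,\theta^2$ are increasing for $\theta\geq\frac1{15}$. Evaluating at $\frac1{15}$ gives $B>0.03$ and $A+B>0.38$. Consequently $AB>0.03\cdot0.35>0.01$, and
\[L(Aw+Bn)=(w+n)(Aw+Bn)\geq(A+B+2\sqrt{AB})\,wn\geq0.58\,wn .\]
On the other hand $h\leq1$, so $LF_2\leq\frac{3.82}{15}+\frac{2.3^2}{18}<0.55$. Hence $Aw+Bn\geq F_2wn$.
\end{proof}

\subsection{Differential Estimates}
We begin with an upper bound for the integral of $\cE$.

\begin{lemma}\label{energy}
We have
\[\int\cE\leq\frac1{10}\int\Big(9(3L-2)u^2-w(2-w)(9w+5n)\Big).\]
\end{lemma}
\begin{proof}
Lemma \ref{subsolution} with $\zeta=p$ gives $\int|\nabla p|^2\leq\frac95\int(p^3-p^2)$, and likewise for $q$. Since $|\nabla u|^2+|\nabla w|^2=2|\nabla p|^2+2|\nabla q|^2$ and
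\[4(p^3+q^3-p^2-q^2)=(3w-2)u^2-w^2(2-w),\]
we get
\[\int(|\nabla u|^2+|\nabla w|^2)\leq\frac9{10}\int\big((3w-2)u^2-w^2(2-w)\big).\]
Next, (\ref{weq}) with $\zeta=n$ gives
\[\int(n\sigma-|\nabla w|^2)\leq\frac32\int n\big(u^2-w(2-w)\big).\]
Add one third of this inequality to the previous one. The left side becomes $\int\cE$. On the right, the coefficient of $u^2$ is $\frac9{10}(3w-2)+\frac n2\leq\frac9{10}(3L-2)$.
\end{proof}

The following lemma and its proof are adapted from \cite[Section 3.1]{oai2}, which in turn follows \cite{oai1}. There the hypothesis is $K\geq0$, and the inequality corresponds to $L=2$.

\begin{lemma}\label{weylhess}
Every smooth function $\phi$ satisfies
\[\int(\Delta\phi)^2\geq\int\Big(2+\frac{p^2+q^2}{L}\Big)|\nabla\phi|^2 .\]
\end{lemma}
\begin{proof}
Let $H$ be the trace-free part of $\nabla^2\phi$. The Bochner formula
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla\phi|^2=|\nabla^2\phi|^2+\langle\nabla\phi,\nabla\Delta\phi\rangle+\tfrac32|\nabla\phi|^2
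\end{equation}
integrates to
\begin{equation}\label{H}
\int|H|^2=\frac34\int\big((\Delta\phi)^2-2|\nabla\phi|^2\big).
\end{equation}
Summing over repeated indices, set $Q=\WW_{ikjl}\phi_{ij}\phi_{kl}=\WW_{ikjl}H_{ij}H_{kl}$. The Weyl tensor is divergence-free, trace-free and skew in $i,k$. So integration by parts and the Ricci identity give
\begin{align*}
\int Q=-\int\WW_{ikjl}\,\phi_l\nabla_k\nabla_i\phi_j&=\frac12\int\WW_{ikjl}\RR_{ikjm}\phi_l\phi_m\\
&=\frac12\int\WW_{ikjl}\WW_{ikjm}\phi_l\phi_m .
\end{align*}
By (\ref{contraction}) and (\ref{norm}),
\begin{equation}\label{Qlower}
\int Q\geq\frac34\int(p^2+q^2)|\nabla\phi|^2 .
\end{equation}

To bound $Q$ from above, choose an orthonormal basis in which $H$ is diagonal, with entries $H_1,\dots,H_4$. For $j=2,3,4$ let $k_j=K(e_1,e_j)-\frac12$ and $\xi_j=H_1+H_j$. Then $k_j\leq\frac L2$, $\sum k_j=0$ and $\sum\xi_j^2=|H|^2$. If $\{j,l,m\}=\{2,3,4\}$, then, with no summation, $\WW_{1j1j}=\WW_{lmlm}=k_j$ and $2(H_1H_j+H_lH_m)=2\xi_j^2-|H|^2$. Therefore
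\[Q=\sum_{j=2}^4k_j(2\xi_j^2-|H|^2)=2\sum_{j=2}^4k_j\xi_j^2\leq L|H|^2 .\]
Combining this with (\ref{H}) and (\ref{Qlower}) proves the lemma.
\end{proof}

We come to the main estimate.

\begin{prop}\label{poincare}
Every smooth function $\phi$ satisfies
\begin{equation}\label{key}
\int(\Delta\phi)^2\geq\int\Big[\Big(3+\frac{\sigma}{3L}\Big)|\nabla\phi|^2+\frac{2n}{3L}\langle\nabla\phi,\nabla\Delta\phi\rangle\Big].
\end{equation}
Consequently, if $\mu=\int u$, then there is a continuous vector field $V$ such that
\begin{equation}\label{variance}
\int u^2-\mu^2\leq\int\Big[2\Big(1+\frac{n}{3L}\Big)\langle\nabla u,V\rangle-\Big(3+\frac{\sigma}{3L}\Big)|V|^2\Big].
\end{equation}
\end{prop}
\begin{proof}
Write $G=|\nabla\phi|^2$. Applying (\ref{weq}) with $\zeta=G$, and then (\ref{bochner}) together with $n\geq0$, we get
\begin{align*}
\int\big(3(p^2+q^2)-3w-\sigma\big)G&\geq\int\langle\nabla G,\nabla w\rangle=\int n\,\Delta G\\
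&\geq\int n\big(2\langle\nabla\phi,\nabla\Delta\phi\rangle+3G\big).
\end{align*}
Since $w+n=L$, this says that
\[\int\frac{p^2+q^2}{L}\,G\geq\int\Big[\Big(1+\frac\sigma{3L}\Big)G+\frac{2n}{3L}\langle\nabla\phi,\nabla\Delta\phi\rangle\Big].\]
Now (\ref{key}) follows from Lemma \ref{weylhess}.

Let $\phi$ be the solution of $\Delta\phi=\mu-u$ with mean zero. Approximate the Lipschitz function $u$ by smooth functions, uniformly and in $W^{1,2}$. The corresponding solutions converge to $\phi$ in $W^{2,r}$ for every $r<\infty$, and hence in $C^1$. Since $\sigma$ is integrable, (\ref{key}) holds for $\phi$. With $V=\nabla\phi$, it reads
\[\int(u-\mu)^2\geq\int\Big[\Big(3+\frac{\sigma}{3L}\Big)|V|^2-\frac{2n}{3L}\langle\nabla u,V\rangle\Big].\]
Subtracting this from the identity $2\int(u-\mu)^2=2\int\langle\nabla u,V\rangle$ gives (\ref{variance}).
\end{proof}

\begin{remark}
On $\mathbb{CP}^2$ with $L=1$, and on $\mathbb{S}^2\times\mathbb{S}^2$ with $L=2$, we have $n=\sigma=0$. The first eigenvalue of the Laplacian is $3$ on both spaces, so the first eigenfunctions give equality in (\ref{key}). The Lichnerowicz bound in this normalization is $2$.
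\end{remark}

\section{Classification}\label{classify}
We first state the result in terms of the Weyl tensor.

\begin{theorem}\label{mainupper}
Let $(M,g)$ be a closed connected oriented four-manifold with $\Rc=\frac32g$. If $\lambda_3^++\lambda_3^-\leq1.91$ everywhere, then $\WW^+\equiv0$ or $\WW^-\equiv0$.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{estimates} with $L=1.91$. Suppose that neither $p$ nor $q$ vanishes identically. After reversing the orientation if necessary, we have $\mu=\int u\geq0$.

By Lemma \ref{gap}, $\int q^2\geq1$. This has two consequences. First, $\int q\geq1/L$, so
\[0\leq\mu=\int(w-2q)\leq L-\frac2L<0.9 .\]
Second, since $u\leq w$ and $2q=w-u$,
\[2Lu\leq2wu+2nw=u^2-n^2+L^2-4q^2,\]
and integration gives
\begin{equation}\label{moment}
\int(u^2-n^2)\geq4-L^2+2L\mu .
\end{equation}

Let $\frac1{15}\leq\theta\leq\frac3{10}$. By (\ref{variance}) and Lemma \ref{pointwise},
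\[\int u^2-\mu^2\leq\frac h3\int\cE+\frac92\int(Lt^2w-\theta^2u^2).\]
Insert Lemma \ref{energy} and recall the definitions (\ref{bF}). Then apply Lemma \ref{interior} and (\ref{moment}). The result is
\begin{align*}
\mu^2\geq\int\big(bu^2+wF(n)\big)&\geq b\int(u^2-n^2)+LF_0\\
&\geq b(4-L^2)+LF_0+2Lb\,\mu .
\end{align*}
Here $4-L^2=0.3519$ and $LF_0=0.0984987\,h-16.41645\,\theta^2$. By (\ref{bvalue}),
\begin{align*}
b(4-L^2)+LF_0&=0.0566226+0.5905548\,\theta-15.5710935\,\theta^2,\\
2Lb&=-0.45458+8.54916\,\theta+6.50355\,\theta^2 .
\end{align*}
Rounding every coefficient down, we obtain, for all $\theta\in[\frac1{15},\frac3{10}]$,
\begin{equation}\label{final}
\mu^2\geq0.056+0.59\,\theta-15.6\,\theta^2+\mu\,(-0.455+8.54\,\theta+6.5\,\theta^2).
\end{equation}

\textbf{Case 1:} $\mu\leq0.2$. Take $\theta=\frac1{15}$. Then (\ref{final}) gives $\mu^2\geq0.026+0.14\,\mu$. But $\mu^2\leq0.2\,\mu\leq0.012+0.14\,\mu$, which is a contradiction.

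\textbf{Case 2:} $0.2<\mu<0.9$. Take $\theta=\mu/3$. Then (\ref{final}) gives
\[0\geq0.056-0.26\,\mu+0.11\,\mu^2+0.72\,\mu^3 .\]
The right side is convex for $\mu\geq0$. It therefore lies above its tangent line at $\mu=0.3$, which is $0.00722+0.0004\,\mu$. This is positive, so we again have a contradiction.
\end{proof}

The bound on $a_3-a_2$ reduces to the bound on $a_3$. As in \cite[Section 3]{ct18}, we examine a point where the sectional curvature is smallest.

\begin{prop}\label{maindiff}
Let $(M,g)$ be a closed oriented four-manifold with $\Rc=\frac32g$. If $a_3-a_2\leq\frac32\cdot\frac{17}{20}$ everywhere, then $\lambda_3^++\lambda_3^-\leq1.91$ everywhere.
\end{prop}
\begin{proof}
Put $x_\pm=\lambda_2^\pm-\lambda_1^\pm\geq0$ and $y_\pm=\lambda_3^\pm-\lambda_2^\pm\geq0$. Let $X=x_++x_-$ and $Y=y_++y_-$. Then
\[-3\lambda_1^\pm=2x_\pm+y_\pm,\qquad3\lambda_3^\pm=x_\pm+2y_\pm ,\]
and by (\ref{berger}) the hypothesis says that $Y\leq2.55$.

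Consider a point where $\lambda_1^++\lambda_1^-=-\frac13(2X+Y)$ attains its minimum. Extend unit eigenvectors $\omega^\pm$ for $\lambda_1^\pm$ by parallel transport along radial geodesics. Then $\sum_\pm\langle\WW^\pm\omega^\pm,\omega^\pm\rangle$ has a local minimum at this point. By (\ref{weitz}) and (\ref{norm}),
\[0\leq\sum_\pm\langle(\Delta\WW^\pm)\omega^\pm,\omega^\pm\rangle=\sum_\pm\big(3\lambda_1^\pm-3(\lambda_1^\pm)^2+y_\pm^2\big).\]
Equivalently,
\[6X+4\sum_\pm(x_\pm^2+x_\pm y_\pm)\leq2(y_+^2+y_-^2)-3Y .\]
The right side is at most $Y(2Y-3)\leq2.1\,Y$. In particular $Y\geq2X$, so
\[\sum_\pm x_\pm y_\pm\geq Y\min(x_+,x_-)\geq2x_+x_- .\]
It follows that $6X+4X^2\leq2.1\cdot2.55=5.355$, and hence $X<0.63$.

Thus $2X+Y\leq3.81$ at the point where this function is largest, and therefore on all of $M$. At every point we conclude that
\[6(\lambda_3^++\lambda_3^-)=(2X+Y)+3Y\leq3.81+7.65=6\cdot1.91 .\qedhere\]
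\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The universal cover $\widetilde M$ is closed and orientable. Rescale it so that $\Rc=\frac32g$, which multiplies all sectional curvatures by $\frac32$. By (\ref{berger}), condition (a) becomes $\lambda_3^++\lambda_3^-\leq3\cdot0.97-1=1.91$. Condition (b) gives the same bound by Proposition \ref{maindiff}. So $\widetilde M$ is half-conformally flat by Theorem \ref{mainupper}.

Hitchin's theorem \cite[Theorem 13.30]{besse} states that a closed oriented half-conformally flat Einstein four-manifold with positive scalar curvature is homothetic to $(\mathbb{S}^4,g_0)$ or $(\mathbb{CP}^2,g_{FS})$. The only non-trivial free isometric quotient of $\mathbb{S}^4$ is $\mathbb{RP}^4$. There is no such quotient of $\mathbb{CP}^2$, since each of its self-maps has a fixed point by the Lefschetz theorem.
\end{proof}

Since $\lambda_3^\pm\leq\sqrt{2/3}\,|\WW^\pm|$ by (\ref{norm}), we also get a criterion in terms of norms.

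\begin{coro}
Let $(M,g)$ be a complete connected four-manifold with $\Rc=g$ and
\[|\WW^+|+|\WW^-|\leq1.91\sqrt{2/3}\approx1.5595 .\]
Then the conclusion of Theorem \ref{main} holds.
\end{coro}

The corresponding constant in \cite[Proposition 2.2]{ct18} is $\sqrt{3/2}\approx1.2247$, while $\mathbb{S}^2\times\mathbb{S}^2$ has $|\WW^+|+|\WW^-|=2\sqrt{2/3}\approx1.6330$.

\end{document}
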